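# Weighted Graphs, Amalgamated Free Products, and the One-Sided Fundamental Group of a II₁ Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-sided fundamental group of a II₁ factor $M$ is the set of $t>0$ for which $M$ embeds into its amplification $M^t$. We determine which sets occur when $M$ has separable predual. They are $(0,\infty)$ and the analytic subsets of $[1,\infty)$ that contain $1$ and are closed under sums and products. In particular, $[1,\infty)$ occurs, and so do sets that are not Borel. More generally, we describe all possible patterns of embeddings among the amplifications of a family of such factors. The factors are amalgamated free products associated to weighted graphs.

## 1. Introduction

In [MvN43], Murray and von Neumann introduced the amplifications $M^t$ of a II₁ factor and its fundamental group $\mathcal F(M)=\{t>0: M\cong M^t\}$. They asked which groups arise, and they also raised the problem of when one II₁ factor embeds into another. Popa realized every countable group of positive reals as a fundamental group [Po06], and Popa and Vaes realized many uncountable ones [PV10a]. When $M$ has separable predual, $\mathcal F(M)$ is always a Borel set [PV10b].

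Ioana [Io11, Definition 10.4] defined the corresponding invariant for embeddings, the *one-sided fundamental group*
$$\mathcal F_s(M)=\{t>0: M\hookrightarrow M^t\}.$$
It contains $1$ and is closed under sums and products. It is either contained in $[1,\infty)$ or equal to $(0,\infty)$. The realization problem of Murray and von Neumann takes the following form.

**Question 1.1.** Which subsets of $(0,\infty)$ equal $\mathcal F_s(M)$ for a II₁ factor $M$ with separable predual?

Factors all of whose embeddings $M\hookrightarrow M^t$ are trivial, so that $\mathcal F_s(M)=\mathbb N$, were found in [De13] and [PV22, Theorem D]. See [CIOS26] for embeddings of property (T) factors. The strongest earlier result on Question 1.1 is due to Popa and Vaes [PV22, Theorem C], who realized every *countable* semiring between $\mathbb N$ and $[1,\infty)$. To our knowledge, no uncountable example other than $(0,\infty)$ was known. We answer the question completely.

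**Theorem 1.2.** *A set $F\subset(0,\infty)$ is the one-sided fundamental group of a II₁ factor with separable predual if and only if one of the following holds:*

- *$F=(0,\infty)$;*
- *$F$ is an analytic set, $1\in F\subset[1,\infty)$, and $F$ is closed under sums and products.*

**Corollary 1.3.**

1. *There is a II₁ factor $M$ with separable predual such that $M^s\hookrightarrow M^t$ if and only if $s\le t$.*
2. *For every analytic set $X\subset[\sqrt2,2)$, there is such a factor with $\mathcal F_s(M)=\{1\}\cup X\cup[2,\infty)$. In particular, $\mathcal F_s(M)$ need not be Borel.*

Theorem 1.2 is the one-point case of a theorem about families of factors.

**Definition 1.4.** A *dimension relation* on a set $I$ is a set $\Sigma\subset I\times I\times(0,\infty)$ with the following properties.

- **(D1)** $(i,i,1)\in\Sigma$ for every $i$.
- **(D2)** If $(i,j,s),(j,k,t)\in\Sigma$, then $(i,k,st)\in\Sigma$.
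- **(D3)** If $(i,j,t_n)\in\Sigma$ for all $n$ in a nonempty countable set and $\sum_n t_n<\infty$, then $(i,j,\sum_n t_n)\in\Sigma$.

For any family $(M_i)_{i\in I}$ of II₁ factors, $\{(i,j,t):M_i\hookrightarrow M_j^t\}$ is a dimension relation, since embeddings can be composed and added. It is analytic for the usual parametrization of all II₁ factors with separable predual (Lemma A.1). There are no further restrictions.

**Theorem 1.5.** *Let $\Sigma$ be an analytic dimension relation on a standard Borel space $I$. There are II₁ factors $(M_i)_{i\in I}$ with separable predual such that*
$$M_i\hookrightarrow M_j^t\iff (i,j,t)\in\Sigma .$$
*Whenever $(i,j,t)\in\Sigma$, the embedding can be chosen irreducible.*

**Remark 1.6.** Taking $\Sigma=\{(i,j,n): i\le j,\ n\in\mathbb N\}$ realizes any analytic quasi-order as an embeddability relation. This special case also follows from [PV22, Theorem E] and [Wi14]. What is new in Theorem 1.5 is the control of $t$.

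### 1.1 Outline of the proof

The starting point is the algebra $\mathcal N(\Gamma)$ that Hartglass associates to a weighted graph [Ha13, Chapters 2 and 3], following Guionnet, Jones and Shlyakhtenko [GJS11]. Each edge contributes an algebra, and these are amalgamated over the functions on the vertices. We use two features of that construction: adjacent vertices may have different weights, and inclusions of graphs induce inclusions of algebras. There are three steps.

1. **Graphs give factors.** We take vertices $V\times\mathbb R$, with $V$ countable and weight $e^x\,dx$, and we place a rigid factor $Q$ at every vertex. A map of graphs that translates $\mathbb R$ by $\sigma$ gives an embedding that scales the trace by $e^\sigma$.

2. **Embeddings give measures.** Each edge algebra commutes with a piece of a singular masa of $Q$, and this piece records the label of the edge. We deduce that every embedding of the factors produces a measure on pairs of vertices which respects all labelled edges.

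3. **Analytic sets give graphs.** We take for $V$ a tree of finite approximations to witnesses of membership in $\Sigma$. Loops supported on half-lines of $\mathbb R$ bound $\sigma$ from above and below at every level. The measure from step 2 then selects a branch, and the branch is a witness.

Several ingredients have earlier sources. Tensoring a factor onto the amalgam goes back to Popa [Po95]. Locating rigid subalgebras in amalgamated free products is the method of Ioana, Peterson and Popa [IPP08]. Symmetries of infinite measure spaces were used to prescribe fundamental groups in [PV10a, De15]. Coding analytic relations by embeddings of trees is in the spirit of Louveau and Rosendal [LR05]. The factor $Q$ is due to Popa and Vaes.

**Organization:** The results that we quote are collected in Section 2. Section 3 carries out steps 1 and 2, and Section 4 carries out step 3 and proves the theorems above. The appendix shows that embeddability is analytic.

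## 2. Preliminaries

**Notation 2.1.** All von Neumann algebras have separable predual. We write $M\hookrightarrow N$ if there is a unital normal $*$-homomorphism $M\to N$. Other homomorphisms are normal $*$-homomorphisms that need not be unital. A homomorphism $\theta$ *scales the trace by $t$* if $\operatorname{Tr}\circ\,\theta=t\operatorname{Tr}$.

We put $\mathcal M^\infty=\mathcal M\otimes B(\ell^2)$, with the product trace, and identify $\mathcal M$ with $\mathcal M\otimes 1$. Suppose $\mathcal M,\widetilde{\mathcal M}$ are II$_\infty$ factors and $M,\widetilde M$ are corners of trace one. Since $\mathcal M\cong M^\infty$, we have $M\hookrightarrow\widetilde M^t$ exactly when some homomorphism $\mathcal M\to\widetilde{\mathcal M}^\infty$ scales the trace by $t$.

Let $\mathcal M_1,\mathcal M_2$ have faithful normal traces that agree and are semifinite on a common subalgebra $\mathcal B$. We form $\mathcal M=\mathcal M_1*_{\mathcal B}\mathcal M_2$ with respect to the trace preserving expectations. Then $\operatorname{Tr}\circ E_{\mathcal B}$ is a faithful normal semifinite trace on $\mathcal M$, and $\mathcal M^\infty=\mathcal M_1^\infty*_{\mathcal B^\infty}\mathcal M_2^\infty$.

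Put $\mathcal K_k=L^2(\mathcal M_k)\ominus L^2(\mathcal B)$. For $\{k,k'\}=\{1,2\}$, grouping reduced words gives an isomorphism of $\mathcal M_k$-bimodules
$$L^2(\mathcal M)\ominus L^2(\mathcal M_k)\cong L^2(\mathcal M_k)\otimes_{\mathcal B}\mathcal K_{k'}\otimes_{\mathcal B}\mathcal H_k \tag{2.1}$$
for some $\mathcal B$-$\mathcal M_k$ bimodule $\mathcal H_k$.

**Definition 2.2** ([Po06]; for the semifinite case see [CH10] and [HR11, Lemma 2.2]). Let $p\in\mathcal M$ be a projection of finite trace and $P\subset p\mathcal Mp$. Let $\mathcal C\subset\mathcal M$ be a subalgebra on which the trace is semifinite. We write $P\prec_{\mathcal M}\mathcal C$ if the following equivalent conditions hold.

- There are a homomorphism $\beta:P\to M_n(\mathcal C)$ with $\operatorname{Tr}\beta(1)<\infty$ and a nonzero partial isometry $w\in pM_{1,n}(\mathcal M)\beta(1)$ such that $aw=w\beta(a)$ for all $a\in P$.
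- There is no sequence of unitaries $u_n\in P$ with $\|E_{\mathcal C}(x^*u_ny)\|_2\to0$ for all $x,y\in\mathcal M$.

We will use three further results.

**Theorem 2.3** (Chifan and Houdayer [CH10, Theorem 4.2]). *Let $\mathcal M=\mathcal M_1*_{\mathcal B}\mathcal M_2$ be as above, with $\mathcal B$ amenable. Let $p\in\mathcal B$ be a nonzero projection of finite trace, and let $P\subset p\mathcal Mp$ have no amenable direct summand. Then $P'\cap p\mathcal Mp\prec_{\mathcal M}\mathcal M_k$ for $k=1$ or $k=2$.*

If $\mathcal M$ is a factor and $\mathcal B$ is diffuse, every projection of finite trace is equivalent to one in $\mathcal B$. In that case $p$ may be any nonzero projection of finite trace in $\mathcal M$.

**Theorem 2.4** (Popa and Vaes [PV22, Theorem D]). *There is a II₁ factor $Q$ with the following properties.*

- **(Q1)** *If $\psi:Q\hookrightarrow Q^t$, then $t\in\mathbb N$ and $\psi$ is unitarily conjugate to $a\mapsto a\otimes1$.*
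- **(Q2)** *$Q$ is generated by two commuting nonamenable subfactors $P_1,P_2$ and a family of projections, each of which commutes with some II₁ subfactor of $P_1\vee P_2$.*

Property (Q1) is the statement of the cited theorem, and (Q2) is visible in its construction. The factor is the crossed product of a generalized Bernoulli action
$$G_1\times G_2\curvearrowright\prod_k(\{0,1\},\mu_k)^{(G_1\times G_2)/\Lambda_k}.$$
Each $G_l$ is a free product of two infinite groups, and each $\Lambda_k$ is isomorphic to $\mathbb Z/2\mathbb Z*\mathbb Z/3\mathbb Z$. Take $P_l=L(G_l)$. The coordinate projection at the coset $\Lambda_k$ commutes with the II₁ factor $L(\Lambda_k)$, and its translates give all the other coordinates.

**Theorem 2.5** ([Po83], [SSWW07]). *Every II₁ factor $Q$ with separable predual contains a singular masa $D$. For any such $D$, there are unitaries $u_n\in D$ with $\|E_D(b^*u_nc)\|_2\to0$ for all $b,c\in Q$ satisfying $E_D(b)=E_D(c)=0$.*

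For the rest of the paper we fix $Q$ as in Theorem 2.4 and $D\subset Q$ as in Theorem 2.5. We also fix a countably infinite set $\mathcal L$ of *labels*, and nonzero projections $(d_\lambda)_{\lambda\in\mathcal L}$ in $D$ with sum $1$.

## 3. A von Neumann algebra associated to a weighted graph

Our edges may have any countable number of endpoints, and they come in families indexed by a real parameter.

**Definition 3.1.** A *weighted graph* $\Gamma$ consists of a nonempty countable set $V$ and, for each label $\lambda$, a countable and possibly empty collection of *edges*. An edge is a triple $\kappa=(K,r,Z)$, where

- $K\subset V$ is nonempty,
- $r=(r_y)_{y\in K}$ is a family of real numbers, and
- $Z\subset\mathbb R$ is a Borel set of positive measure.

Distinct edges with the same label must have disjoint sets $K$.

The *vertex space* is $Y=V\times\mathbb R$. It carries the product $\nu$ of counting measure and $e^x\,dx$. For $B\subset Z$, put
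$$Y_\kappa(B)=\{(y,x+r_y):y\in K,\ x\in B\}.$$
Let $Y_\lambda$ be the union of the sets $Y_\kappa(Z)$ over all edges with label $\lambda$.

We call $\Gamma$ *connected* if the constants are the only $f\in L^\infty(Y)$ with the following property: for every edge, $f(y,x+r_y)$ is independent of $y\in K$ for almost every $x\in Z$.

A *morphism* $\Gamma\to\widetilde\Gamma$ is a pair $(\Phi,\sigma)$, where $\Phi:V\to\widetilde V$ is injective and $\sigma\in\mathbb R$. We require that for each edge $(K,r,Z)$ of $\Gamma$ there be an edge $(\widetilde K,\tilde r,\widetilde Z)$ of $\widetilde\Gamma$ with the same label such that
$$\Phi(K)\subset\widetilde K,\qquad \tilde r_{\Phi(y)}=r_y\ \ (y\in K),\qquad Z+\sigma\subset\widetilde Z .$$

**Definition 3.2.** Put $A=L^\infty(Y,\nu)$, and let $R$ be the hyperfinite II₁ factor. For each edge $\kappa$, choose orthogonal projections $(p_y)_{y\in K}$ in $R^\infty$ with $\operatorname{Tr}(p_y)=e^{r_y}$. Let $R_\kappa$ be the corner of $R^\infty$ determined by their sum. For each label, define
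$$\mathcal N_\lambda=L^\infty(Y\setminus Y_\lambda,\nu)\ \oplus\bigoplus_{\kappa\text{ with label }\lambda}R_\kappa\otimes L^\infty(Z,e^x\,dx).$$
We include $A$ in $\mathcal N_\lambda$ by sending $f$ to $\sum_{y\in K}p_y\otimes f(y,\cdot+r_y)$ in the summand of $\kappa$, and to its restriction in the first summand. This inclusion preserves the trace. Set
$$\mathcal B=D\otimes A,\qquad \mathcal M_1=Q\otimes A,\qquad \mathcal N=\bigoplus_{\lambda\in\mathcal L}Dd_\lambda\otimes\mathcal N_\lambda .$$
The *von Neumann algebra associated to $\Gamma$* is
$$\mathcal M(\Gamma)=\mathcal M_1*_{\mathcal B}\mathcal N .$$

Observe that $\mathcal B$ is abelian and diffuse, that $\mathcal N$ is amenable, and that $D$ is central in $\mathcal N$. We write $\mathcal M$ for $\mathcal M(\Gamma)$, and we mark the objects attached to a second graph $\widetilde\Gamma$ with a tilde.

This section is devoted to the following theorem.

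**Theorem 3.3.** *Let $\Gamma$ and $\widetilde\Gamma$ be connected weighted graphs.*

1. *$\mathcal M$ is a II$_\infty$ factor.*

2. *A morphism $(\Phi,\sigma):\Gamma\to\widetilde\Gamma$ induces a homomorphism $\theta:\mathcal M\to\widetilde{\mathcal M}$ that scales the trace by $e^\sigma$. Its image is irreducible in $\theta(1)\widetilde{\mathcal M}\theta(1)$.*

3. *Suppose a homomorphism $\mathcal M\to\widetilde{\mathcal M}^\infty$ scales the trace by $t>0$. Then there is a Borel measure $\rho$ on $Y\times\widetilde Y$ with the following properties.*

   - **(a)** *$\rho(B\times\widetilde Y)=t\,\nu(B)$ for every Borel set $B\subset Y$.*
   - **(b)** *For every Borel set $B\subset Y$, the measure $C\mapsto\rho(B\times C)$ has a density with respect to $\tilde\nu$ that takes values in $\{0,1,2,\dots,\infty\}$.*
   - **(c)** *$\rho\big(Y_\lambda\times(\widetilde Y\setminus\widetilde Y_\lambda)\big)=0$ for every label $\lambda$.*
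   - **(d)** *Let $\kappa=(K,r,Z)$ and $\tilde\kappa=(\widetilde K,\tilde r,\widetilde Z)$ be edges of $\Gamma$ and $\widetilde\Gamma$ with the same label. For Borel sets $B\subset Z$ and $C\subset\widetilde Z$, the number*
   $$e^{-r_y}\,\rho\Big(\big(\{y\}\times(B+r_y)\big)\times\widetilde Y_{\tilde\kappa}(C)\Big)$$
   *does not depend on $y\in K$.*

The proof occupies five lemmas. The first is a form of [IPP08, Theorem 1.1].

**Lemma 3.4.** *Let $P$ be a II₁ factor, and let $\beta_1,\beta_2:P\to\mathcal M_1^\infty$ be homomorphisms with $\operatorname{Tr}\beta_1(1)<\infty$. Suppose $T\in\beta_1(1)\mathcal M^\infty\beta_2(1)$ satisfies $\beta_1(a)T=T\beta_2(a)$ for all $a\in P$. Then $T\in\mathcal M_1^\infty$.*

*Proof.* We may assume $\beta_1\ne0$. A II₁ factor does not embed into a finite algebra of type I, so $\beta_1(P)\not\prec_{\mathcal M_1^\infty}\mathcal B^\infty$. Choose unitaries $u_n\in P$ with $\|E_{\mathcal B^\infty}(y^*\beta_1(u_n)x)\|_2\to0$ for all $x,y\in\mathcal M_1^\infty$.

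By (2.1), the bimodule $\mathcal H=L^2(\mathcal M^\infty)\ominus L^2(\mathcal M_1^\infty)$ has the form $L^2(\mathcal M_1^\infty)\otimes_{\mathcal B^\infty}\mathcal H'$. For $x,y\in\mathcal M_1^\infty$ and $\xi,\eta\in\mathcal H'$,
$$\big|\langle\beta_1(u_n)(x\otimes\xi)\beta_2(u_n)^*,\,y\otimes\eta\rangle\big|\le\|\xi\|\,\big\|E_{\mathcal B^\infty}(y^*\beta_1(u_n)x)^*\eta\big\|\to0 .$$
Thus the contractions $\zeta\mapsto\beta_1(u_n)\zeta\beta_2(u_n)^*$ tend weakly to $0$ on $\mathcal H$. The vector $T-E_{\mathcal M_1^\infty}(T)$ belongs to $\mathcal H$ and is fixed by all of them. It is therefore zero. ∎

**Lemma 3.5.** *We have $Q'\cap\mathcal M=A$ and $D'\cap\mathcal M=\mathcal N$. If $\Gamma$ is connected, then $\mathcal M$ is a II$_\infty$ factor.*

*Proof.* Let $T\in Q'\cap\mathcal M$, and let $f\in A$ be a projection of finite trace. Lemma 3.4 applies to $fT\otimes e_{11}$ and shows that $fT\in\mathcal M_1$. Letting $f\uparrow1$ gives $T\in Q'\cap\mathcal M_1=A$.

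Next take $u_n\in D$ as in Theorem 2.5. By (2.1),
$$L^2(\mathcal M)\ominus L^2(\mathcal N)=L^2(\mathcal N)\otimes_{\mathcal B}\mathcal H,\qquad \mathcal H=\mathcal K_1\otimes_{\mathcal B}\mathcal H_2 .$$
The space $\mathcal H$ is densely spanned by vectors $c\otimes\xi$ with $c\in Q$ and $E_D(c)=0$. For two such vectors,
$$|\langle u_n(c\otimes\xi)u_n^*,\,b\otimes\eta\rangle|\le\|\xi\|\,\|E_D(b^*u_nc)^*\eta\|\to0 .$$
Hence $\operatorname{Ad}u_n\to0$ weakly on $\mathcal H$. Since $u_n$ is central in $\mathcal N$, for $x,y\in\mathcal N$ and $\xi,\eta\in\mathcal H$ we get
$$\langle u_n(x\otimes\xi)u_n^*,\,y\otimes\eta\rangle=\langle u_nE_{\mathcal B}(y^*x)\xi u_n^*,\,\eta\rangle\to0 .$$
So every $D$-central vector in $L^2(\mathcal M)$ lies in $L^2(\mathcal N)$. Applying this to $fT$, for $T\in D'\cap\mathcal M$ and $f$ as above, gives $D'\cap\mathcal M\subset\mathcal N$. The reverse inclusion holds by construction.

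Finally, a central element of $\mathcal M$ is a function $f\in A$ that is central in every $\mathcal N_\lambda$. Each $R_\kappa$ is a factor, so $f$ has the property in the definition of connectedness. Thus $\mathcal M$ is a factor when $\Gamma$ is connected. Its trace is infinite, and a corner of finite trace contains a copy of $Q$. So it is of type II$_\infty$. ∎

**Lemma 3.6.** *Part 2 of Theorem 3.3 holds.*

*Proof.* The injection $\varphi(y,x)=(\Phi(y),x+\sigma)$ multiplies measure by $e^\sigma$. Let $\varphi_*:A\to\widetilde A$ be the induced homomorphism and put $q=\varphi_*(1)$. Then $\varphi_*(A)=\widetilde Aq$.

Let $\kappa$ be an edge of $\Gamma$, and let $\tilde\kappa$ be the corresponding edge of $\widetilde\Gamma$. The projections $p_y$ and $\tilde p_{\Phi(y)}$ have equal trace in $R^\infty$. Summing partial isometries between them gives a trace preserving homomorphism $\iota_\kappa:R_\kappa\to R_{\tilde\kappa}$ with $\iota_\kappa(p_y)=\tilde p_{\Phi(y)}$.

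Define $\theta_\lambda:\mathcal N_\lambda\to\widetilde{\mathcal N}_\lambda$ by $\varphi_*$ on the abelian summand, and by
$$a\otimes f\mapsto\iota_\kappa(a)\otimes f(\cdot-\sigma)$$
on the summand of $\kappa$. The images of different summands are orthogonal because $\varphi$ is injective. So $\theta_\lambda$ is a homomorphism extending $\varphi_*$. The formula
$$E_A(a\otimes f)=\sum_{y\in K}e^{-r_y}\operatorname{Tr}(p_ya)\,p_y\otimes f$$
shows that $E_{\widetilde A}\circ\theta_\lambda=\varphi_*\circ E_A$.

We obtain injective homomorphisms $\mathrm{id}\otimes\varphi_*$ on $\mathcal M_1$ and $\bigoplus_\lambda\mathrm{id}\otimes\theta_\lambda$ on $\mathcal N$. They agree on $\mathcal B$, map it onto $\widetilde{\mathcal B}q$, and intertwine the expectations. Their images are therefore free with amalgamation over $\widetilde{\mathcal B}q$ in $q\widetilde{\mathcal M}q$. So they extend to a homomorphism $\theta$ on $\mathcal M$ that intertwines the expectations. It scales the trace by $e^\sigma$.

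An element of $q\widetilde{\mathcal M}q$ that commutes with $\theta(\mathcal M)$ commutes with $Q$. By Lemma 3.5 it lies in $\widetilde Aq=\theta(A)$. It is then central in the factor $\theta(\mathcal M)$, so it is a multiple of $q$. ∎

We now turn to arbitrary embeddings.

**Lemma 3.7.** *Let $\Gamma$ be connected. Let $\psi:Q\to\mathcal M^\infty$ be a nonzero homomorphism such that $p=\psi(1)$ has finite trace. Then there is a nonzero partial isometry $w\in p\mathcal M^\infty$ with $\psi(a)w=wa$ for all $a\in Q$.*

*Proof.* **Step 1: moving $\psi(P_1)$ into $\mathcal M_1^\infty$.** Call a nonzero partial isometry $v\in p\mathcal M^\infty$ *admissible* if $vv^*$ commutes with $\psi(P_1)$ and $v^*\psi(P_1)v\subset\mathcal M_1^\infty$. We use the following observation.

> $(*)$ Let $\beta:P_1\to\mathcal M_1^\infty$ be a homomorphism with $\operatorname{Tr}\beta(1)<\infty$. If $0\ne T\in p\mathcal M^\infty\beta(1)$ satisfies $\psi(a)T=T\beta(a)$ for all $a\in P_1$, then the polar part $v$ of $T$ is admissible.

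Indeed, $v$ satisfies the same relation as $T$. So $vv^*$ commutes with $\psi(P_1)$, and $v^*v$ commutes with $\beta(P_1)$. Lemma 3.4 gives $v^*v\in\mathcal M_1^\infty$, and hence $v^*\psi(a)v=v^*v\,\beta(a)\in\mathcal M_1^\infty$.

Take a maximal family $(v_k)$ of admissible partial isometries with orthogonal left supports, and put $p_0=p-\sum_kv_kv_k^*$. This projection commutes with $\psi(P_1)$.

For $u\in\psi(P_2)$, the element $p_0uv_k$ intertwines $\psi|_{P_1}$ with $v_k^*\psi(\cdot)v_k$. By $(*)$ and maximality, it is zero. Hence $p_0$ also commutes with $\psi(P_2)$.

Suppose $p_0\ne0$. We apply Theorem 2.3 to the nonamenable factor $\psi(P_2)p_0$, whose relative commutant contains $\psi(P_1)p_0$. It gives
$$\psi(P_1)p_0\prec_{\mathcal M^\infty}\mathcal M_1^\infty\qquad\text{or}\qquad\psi(P_1)p_0\prec_{\mathcal M^\infty}\mathcal N^\infty .$$
The second case would embed $P_1$ into a finite amenable algebra, which is impossible. In the first case we absorb the matrices of Definition 2.2 into $B(\ell^2)$. Then $(*)$ gives an admissible partial isometry with left support under $p_0$, contrary to maximality. Thus $p_0=0$.

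Choose isometries $s_k\in B(\ell^2)$ with orthogonal ranges and put $v=\sum_kv_ks_k^*$. Then $vv^*=p$ and $v^*\psi(P_1)v\subset\mathcal M_1^\infty$. Replacing $\psi$ by $v^*\psi(\cdot)v$, we may assume $\psi(P_1)\subset\mathcal M_1^\infty$.

**Step 2: moving all of $\psi(Q)$.** Since $P_2$ commutes with $P_1$, Lemma 3.4 gives $\psi(P_2)\subset\mathcal M_1^\infty$. Each of the remaining generators in (Q2) commutes with a II₁ subfactor of $P_1\vee P_2$. A second application of Lemma 3.4 gives $\psi(Q)\subset\mathcal M_1^\infty$.

**Step 3: finding the intertwiner.** Write $\mathcal M_1^\infty=L^\infty(Y;Q^\infty)$. Disintegrate $\psi$ on a separable weakly dense C\*-subalgebra of $Q$, obtaining homomorphisms $\psi_\zeta$ into $Q^\infty$ for $\zeta\in Y$.

For every Borel set $C\subset Y$, the functional $\operatorname{Tr}(\psi(\cdot)1_C)$ is a finite normal trace on the factor $Q$. Hence, for almost every $\zeta$, the functional $\operatorname{Tr}\circ\,\psi_\zeta$ is a finite multiple of the trace of $Q$. So $\psi_\zeta$ extends normally to $Q$.

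By (Q1), whenever $\psi_\zeta\neq0$, there is a nonzero $\xi\in\psi_\zeta(1)L^2(Q^\infty)$ with $\psi_\zeta(a)\xi=\xi a$ for all $a\in Q$. The space
$$\{\xi\in pL^2(\mathcal M_1^\infty):\psi(a)\xi=\xi a\text{ for all }a\in Q\}$$
is the common kernel of countably many decomposable operators. It is therefore the direct integral of the corresponding spaces in the fibres, and so it is nonzero. Let $w$ be the polar part of one of its nonzero elements. ∎

**Lemma 3.8.** *Suppose $\widetilde\Gamma$ is connected and some homomorphism $\mathcal M\to\widetilde{\mathcal M}^\infty$ scales the trace by $t>0$. Then there is such a homomorphism $\theta$ for which $q=\theta(1)$ lies in $\widetilde A^\infty$ and*
$$\theta(a)=aq\ \ (a\in Q),\qquad\theta(A)\subset\widetilde A^\infty,\qquad\theta(\mathcal N)\subset\widetilde{\mathcal N}^\infty .$$

*Proof.* Let $\theta_0$ be the given homomorphism, and let $f\in A$ be a projection of finite trace. Take a maximal family of nonzero partial isometries $w_k\in\theta_0(f)\widetilde{\mathcal M}^\infty$ that have orthogonal left supports and satisfy $\theta_0(a)w_k=w_ka$ for $a\in Q$.

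These left supports commute with $\theta_0(Q)$. Their sum is $\theta_0(f)$, since otherwise Lemma 3.7 would apply to the remainder.

Do this for each $f$ in a countable partition of unity, and list all the resulting partial isometries as $(w_k)$. With isometries $s_k$ as in the previous proof, put $v=\sum_kw_ks_k^*$. Then $vv^*=\theta_0(1)$, and $\theta_0(a)v=va$ for $a\in Q$.

Set $\theta=v^*\theta_0(\cdot)v$ and $q=v^*v$. The projection $q$ commutes with $Q$, and $\theta(a)=aq$ for $a\in Q$. It follows that $\theta(A)$ commutes with $Q$ and that $\theta(\mathcal N)$ commutes with $D$. Lemma 3.5 now gives the required inclusions. ∎

*Proof of Theorem 3.3.* Parts 1 and 2 are contained in Lemmas 3.5 and 3.6. For part 3, take $\theta$ as in Lemma 3.8. The algebra $\theta(A)$ commutes with $\widetilde A$. Composing their joint spectral measure with the trace gives a Borel measure $\rho$ such that
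$$\rho(B\times C)=\operatorname{Tr}\big(\theta(1_B)1_C\big).$$

Property (a) holds because $\theta$ scales the trace by $t$. The projection $\theta(1_B)$ belongs to $L^\infty(\widetilde Y;B(\ell^2))$, and its pointwise rank is the density required in (b).

Fix an edge $\kappa=(K,r,Z)$ with label $\lambda$, and a Borel set $B\subset Z$ with $\int_Be^x\,dx<\infty$. Consider the homomorphism
$$\beta:R_\kappa\to\widetilde{\mathcal N}^\infty,\qquad\beta(a)=\theta(d_\lambda\otimes a\otimes1_B).$$
Since $\theta(d_\lambda)=d_\lambda q$, the range of $\beta$ lies under $d_\lambda$. For every Borel set $E\subset\widetilde Y$ and every $y\in K$,
$$\operatorname{Tr}\big(\beta(p_y)1_E\big)=\tau(d_\lambda)\,\rho\Big(\big(\{y\}\times(B+r_y)\big)\times E\Big)<\infty, \tag{3.1}$$
where $\tau$ is the trace of $Q$. If $1_E$ is central in $\widetilde{\mathcal N}_\lambda$, then $a\mapsto\beta(a)1_E$ is again a homomorphism.

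First take $E=\widetilde Y\setminus\widetilde Y_\lambda$. This homomorphism then maps the II₁ factor $p_yR_\kappa p_y$ into a corner of finite trace of the type I algebra $Dd_\lambda\otimes L^\infty(E)\otimes B(\ell^2)$. So it vanishes, and (3.1) gives (c).

Next take $E=\widetilde Y_{\tilde\kappa}(C)$. Then $a\mapsto\operatorname{Tr}(\beta(a)1_E)$ is a normal trace on the factor $R_\kappa$ that is finite on each $p_y$. It is therefore a multiple of $\operatorname{Tr}$. Since $\operatorname{Tr}(p_y)=e^{r_y}$, formula (3.1) gives (d).

In both cases, a general $B$ is handled by monotone convergence. ∎

## 4. The graphs associated to a dimension relation

Let $\Sigma$ be an analytic dimension relation on a nonempty standard Borel space $I$. We identify $I$ with a Borel subset of $\mathbb N^{\mathbb N}$. A nonempty analytic set is a continuous image of $\mathbb N^{\mathbb N}$ (see [Ke95]). So there are continuous maps $\alpha,\omega:\mathbb N^{\mathbb N}\to\mathbb N^{\mathbb N}$ and $f:\mathbb N^{\mathbb N}\to\mathbb R$ with
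$$\Sigma=\big\{(\alpha(b),\omega(b),e^{f(b)}):b\in\mathbb N^{\mathbb N}\big\}.$$

We write $b|m$ for the first $m$ terms of $b$, and $N_u$ for the set of sequences that begin with the finite word $u$.

### 4.1 Trees of truncated paths

A *path from $i$ to $j$* is a finite sequence $\gamma=(b_1,\dots,b_n)$ in $\mathbb N^{\mathbb N}$ with
$$\alpha(b_1)=i,\qquad\omega(b_l)=\alpha(b_{l+1})\ \ (1\le l<n),\qquad\omega(b_n)=j .$$
The empty sequence counts as a path from $j$ to $j$. By (D1) and (D2), every path from $i$ to $j$ satisfies
$$\Big(i,\ j,\ \exp\sum_lf(b_l)\Big)\in\Sigma . \tag{4.1}$$

For $m\ge1$, the *$m$-th truncation* of this path is
$$\gamma|m=(i|m;\ b_1|m,\dots,b_n|m).$$
We call the word $i|m$ its *mark*.

Fix $j\in I$. Let $V_j^m$ be the countable set of $m$-th truncations of all paths ending at $j$. Let $V_j^0$ consist of a single point $o$, whose mark is the empty word. We make $\bigsqcup_{m\ge0}V_j^m$ into a rooted tree: $\gamma|(m+1)$ is a child of $\gamma|m$, and every point of $V_j^1$ is a child of $o$. Write $\operatorname{ch}(y)$ for the set of children of $y$. Finally, add one more point $o'$ and put
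$$V_j=\{o'\}\sqcup\bigsqcup_{m\ge0}V_j^m .$$

For $y=(a;u_1,\dots,u_n)\in V_j^m$ with $m\ge1$, define
$$g(y)=\sum_{l=1}^n\inf_{N_{u_l}}f\in[-\infty,\infty),\qquad h(y)=\sum_{l=1}^n\sup_{N_{u_l}}f\in(-\infty,\infty].$$
Both sums are $0$ when $n=0$.

**Lemma 4.1.** *Let $i\in I$ and $\sigma\in\mathbb R$. Let $o=y_0,y_1,y_2,\dots$ be points of $V_j$ with $y_{m+1}\in\operatorname{ch}(y_m)$. Suppose that for every $m\ge1$, the mark of $y_m$ is $i|m$ and $g(y_m)\le\sigma\le h(y_m)$. Then $(i,j,e^\sigma)\in\Sigma$.*

*Proof.* All the $y_m$ with $m\geq1$ have the same number $n$ of entries after the mark. If $n=0$, then $i|m=j|m$ for every $m$, and $\sigma=0$. So (D1) applies.

Suppose $n\ge1$. There are $b_1,\dots,b_n$ with $y_m=(i|m;b_1|m,\dots,b_n|m)$ for all $m\ge1$. Each $y_m$ is the truncation of a path ending at $j$. These paths converge entrywise to $(b_1,\dots,b_n)$, and their starting points converge to $i$. Since $\alpha$ and $\omega$ are continuous, $(b_1,\dots,b_n)$ is a path from $i$ to $j$.

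Since $f$ is continuous, both $g(y_m)$ and $h(y_m)$ converge to $\sum_lf(b_l)$. This sum therefore equals $\sigma$, and (4.1) applies. ∎

### 4.2 The graphs and their morphisms

**Definition 4.2.** The weighted graph $\Gamma_j$ has underlying set $V_j$ and the edges listed below. A *loop at $y$ over $Z$* means the edge $(\{y\},0,Z)$.

- **(E1)** For each finite word $a$, there is a loop over $\mathbb R$ at every point with mark $a$. These loops have label $(1,a)$. There is also a loop over $\mathbb R$ at $o'$, with label $(1,*)$.
- **(E2)** For each $s\in\mathbb Q$ and each $y\in V_j^m$ with $m\ge1$, there is a loop at $y$ over $\{x:x\ge s+g(y)\}$. It has label $(2,s)$.
- **(E3)** For each $s\in\mathbb Q$ and each $y\in V_j^m$ with $m\ge1$, there is a loop at $y$ over $\{x:x\le s+h(y)\}$. It has label $(3,s)$.
- **(E4)** For each $m\ge0$ and each $y\in V_j^m$, there is an edge $(\{y\}\cup\operatorname{ch}(y),0,\mathbb R)$. It has label $(4,m)$.
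- **(E5)** For each $s\in\mathbb Q$, there is an edge $(\{o,o'\},r,\mathbb R)$ with $r_o=0$ and $r_{o'}=s$. It has label $(5,s)$.

The set of labels is countably infinite and does not depend on $j$. We identify it with $\mathcal L$.

**Lemma 4.3.** *Each $\Gamma_j$ is connected. If $(i,j,t)\in\Sigma$, then there is a morphism $(\Phi,\log t):\Gamma_i\to\Gamma_j$.*

*Proof.* Let $\chi\in L^\infty(V_j\times\mathbb R)$ have the property in the definition of connectedness. The edges (E4) give $\chi(y,\cdot)=\chi(o,\cdot)$ for every $y$ in the tree. The edges (E5) give $\chi(o,\cdot)=\chi(o',\cdot+s)$ for every $s\in\mathbb Q$. Hence $\chi(o,\cdot)$ is invariant under rational translations, and $\chi$ is constant.

Now choose $b$ with $\alpha(b)=i$, $\omega(b)=j$ and $f(b)=\log t$. Appending $b$ to a path ending at $i$ gives a path ending at $j$ with the same starting point. So we may define $\Phi:V_i\to V_j$ by fixing $o$ and $o'$ and setting
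$$\Phi(a;u_1,\dots,u_n)=(a;u_1,\dots,u_n,b|m)\qquad\text{on }V_i^m,\ m\ge1 .$$
This map is injective. It preserves marks and sends children to children. That takes care of the edges (E1), (E4) and (E5). Since $b\in N_{b|m}$, we also have
$$g(\Phi(y))\le g(y)+f(b),\qquad h(\Phi(y))\ge h(y)+f(b).$$
These inequalities give the inclusions $Z+f(b)\subset\widetilde Z$ for the edges (E2) and (E3). ∎

### 4.3 The embeddings between the factors

For the next two lemmas, fix $i,j\in I$ and $t>0$. Let $\rho$ be a measure with properties (a)–(d) of Theorem 3.3 for $\Gamma=\Gamma_i$ and $\widetilde\Gamma=\Gamma_j$.

For $y\in V_i$ and $\tilde y\in V_j$, let $\rho_{y,\tilde y}$ be the restriction of $\rho$ to $(\{y\}\times\mathbb R)\times(\{\tilde y\}\times\mathbb R)$. We regard it as a measure on $\mathbb R^2$ with coordinates $(x,\tilde x)$. By (a), its first marginal is at most $te^x\,dx$. So identities between these measures can be checked on rectangles.

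Property (c) for the loops (E1) gives the following.

> **(M)** $\rho_{y,\tilde y}=0$ unless $y=\tilde y=o'$, or $y$ and $\tilde y$ have the same mark. In the latter case they lie on the same level.

**Lemma 4.4.** *There are a nonempty countable set $W\subset\mathbb R$ and positive integers $(n_\sigma)_{\sigma\in W}$ such that*
$$t=\sum_{\sigma\in W}n_\sigma e^\sigma .$$
*For each $\sigma\in W$, the segment $\Delta_\sigma=\{(x,x+\sigma):0\le x\le1\}$ satisfies $\rho_{o,o}(\Delta_\sigma)>0$.*

*Proof.* Apply (d) to the edges (E5) and use (M). This gives
$$\rho_{o,o}(B\times C)=e^{-s}\rho_{o',o'}\big((B+s)\times(C+s)\big)\qquad(s\in\mathbb Q).$$
The case $s=0$ shows that $\rho_{o,o}=\rho_{o',o'}$. So translation by $(s,s)$ multiplies $\rho_{o,o}$ by $e^s$.

For a Borel set $C\subset\mathbb R$, consider the measure
$$B\mapsto\rho_{o,o}\{(x,\tilde x):x\in B,\ \tilde x-x\in C\}.$$
Its density with respect to $e^x\,dx$ is bounded and invariant under rational translations. So the density is a constant $\mu(C)$. By (a) and (M), $\mu$ is a measure of total mass $t$.

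In the coordinates $x$ and $\sigma=\tilde x-x$, we thus have $\rho_{o,o}=e^x\,dx\otimes\mu$. Let $\mu_0$ be the locally finite measure $e^{-\sigma}\,d\mu(\sigma)$. A change of variables gives
$$\rho_{o,o}(B\times C)=\int_C\mu_0(\tilde x-B)\,e^{\tilde x}\,d\tilde x .$$
By (b), there is an $\tilde x$ such that $\mu_0(\tilde x-B)$ is an integer for every bounded open interval $B$ with rational endpoints.

The intervals $\tilde x-B$ form a basis for the topology of $\mathbb R$. As they shrink to a point $\sigma$, their integer masses converge to $\mu_0(\{\sigma\})$, so they are eventually equal to it. Therefore $\mu_0=\sum_{\sigma\in W}n_\sigma\delta_\sigma$ for a countable set $W$ and positive integers $n_\sigma$. It follows that $t=\mu(\mathbb R)=\sum_\sigma n_\sigma e^\sigma$, and that
$$\rho_{o,o}(\Delta_\sigma)=(e-1)\,n_\sigma e^\sigma>0\qquad(\sigma\in W). \qquad\blacksquare$$

**Lemma 4.5.** *For every $\sigma\in W$, we have $(i,j,e^\sigma)\in\Sigma$.*

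*Proof.* Put $o_0=o$. For $m\ge1$, let $o_m\in V_i^m$ be the truncation of the empty path at $i$. Its mark is $i|m$, and $g(o_m)=h(o_m)=0$.

Let $y\in V_j^m$. Apply (d) to the edges (E4) with label $(4,m)$ at $o_m$ and at $y$, comparing the endpoints $o_m$ and $o_{m+1}$. Together with (M), this gives
$$\rho_{o_m,y}=\sum_{y'\in\operatorname{ch}(y)}\rho_{o_{m+1},y'} .$$
Starting from $y_0=o$, we can therefore choose $y_{m+1}\in\operatorname{ch}(y_m)$ inductively so that
$$\rho_{o_m,y_m}(\Delta_\sigma)>0\qquad\text{for all }m .$$
By (M), the mark of $y_m$ is $i|m$.

Let $m\geq1$. Property (c) for the loops (E2) says that
$$\rho_{o_m,y_m}\{(x,\tilde x):x\ge s,\ \tilde x<s+g(y_m)\}=0\qquad(s\in\mathbb Q).$$
Taking the union over $s$, we find that $\tilde x-x\ge g(y_m)$ almost everywhere for $\rho_{o_m,y_m}$. In the same way, the loops (E3) give $\tilde x-x\le h(y_m)$ almost everywhere. Since $\Delta_\sigma$ has positive measure, $g(y_m)\le\sigma\le h(y_m)$. Lemma 4.1 completes the proof. ∎

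*Proof of Theorem 1.5.* By Lemma 4.3 and Theorem 3.3(1), each $\mathcal M(\Gamma_i)$ is a II$_\infty$ factor with separable predual. Let $M_i$ be a corner of trace one.

If $(i,j,t)\in\Sigma$, then Lemma 4.3 and Theorem 3.3(2) give a homomorphism $\mathcal M(\Gamma_i)\to\mathcal M(\Gamma_j)$ that scales the trace by $t$. Its restriction to $M_i$ is an irreducible embedding $M_i\hookrightarrow M_j^t$.

Conversely, suppose $M_i\hookrightarrow M_j^t$. Theorem 3.3(3) provides a measure $\rho$. By Lemmas 4.4 and 4.5, $t$ is a convergent sum of numbers $e^\sigma$ with $(i,j,e^\sigma)\in\Sigma$. By (D3), $(i,j,t)\in\Sigma$. ∎

*Proof of Theorem 1.2.* Let $M$ have separable predual. The set $\mathcal F_s(M)$ is analytic by Lemma A.1. It contains $1$, and it is closed under products and convergent countable sums. If it contains some $t<1$, then it equals $(0,\infty)$, because every positive number is a convergent sum of powers of $t$, with repetitions allowed. So one of the two conditions in the theorem holds.

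Conversely, let $F$ satisfy one of the two conditions. A convergent sum of numbers in $[1,\infty)$ has only finitely many terms. So in either case $F$ defines an analytic dimension relation on a one-point set, and Theorem 1.5 applies. ∎

*Proof of Corollary 1.3.* For part 1, take $F=[1,\infty)$ and note that $M^s\hookrightarrow M^t$ if and only if $M\hookrightarrow M^{t/s}$.

For part 2, let $F=\{1\}\cup X\cup[2,\infty)$. Any sum of two elements of $F$ is at least $2$, and so is any product of two elements different from $1$. Thus $F$ satisfies the second condition of Theorem 1.2. If $X$ is analytic but not Borel, then $F$ is not Borel. ∎

## Appendix A. Embeddability is analytic

Let $g_1,g_2,\dots$ be the canonical unitaries in $C^*(\mathbb F_\infty)$. Let $\mathcal T$ be the set of tracial states $\tau$ whose GNS von Neumann algebra $M_\tau$ is a II₁ factor. Every II₁ factor with separable predual is isomorphic to some $M_\tau$.

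The set $\mathcal T$ is Borel in the compact metrizable space of tracial states. Indeed, the factorial traces are the extreme points, which form a $G_\delta$ set. Among these, the traces with $\dim M_\tau\le n^2$ are those whose GNS representation satisfies the Amitsur–Levitzki identity of degree $2n$, and this is a closed condition.

**Lemma A.1.** *The set $\{(\tau,\tau',t)\in\mathcal T\times\mathcal T\times(0,\infty):M_\tau\hookrightarrow M_{\tau'}^t\}$ is analytic.*

*Proof.* For each $n$, fix a countable dense subset $X_n$ of the unit ball of $M_n(C^*(\mathbb F_\infty))$. We claim that $M_\tau\hookrightarrow M_{\tau'}^t$ if and only if there are $n$ and elements $a_{k,l}\in X_n$, for $k,l\in\mathbb N$, with the following two properties.

- For each $l$, the sequence $(a_{k,l})_k$ is Cauchy for the $2$-norm of $\operatorname{Tr}_n\otimes\,\tau'$.
- For each nonempty $*$-monomial $w$,
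$$\lim_k\,(\operatorname{Tr}_n\otimes\,\tau')\big(w(a_{k,1},a_{k,2},\dots)\big)=t\,\tau\big(w(g_1,g_2,\dots)\big).$$

Given an embedding, take $n\ge t$ and realize $M_{\tau'}^t$ as a corner of $M_n(M_{\tau'})$. By Kaplansky's density theorem, the images of the $g_l$ can be approximated by such sequences.

Conversely, the sequences converge to contractions $a_l\in M_n(M_{\tau'})$ whose $*$-moments are $t$ times those of the $g_l$. Both traces are faithful, so $g_l\mapsto a_l$ extends to a normal homomorphism on $M_\tau$. The image of the unit is $a_1^*a_1$, which has trace $t$. This proves the claim.

The two properties are Borel conditions on $(\tau,\tau',t,n,(a_{k,l}))$. So the set in question is a projection of a Borel set. ∎
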